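\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[title]{appendix}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\E}{E}
\newcommand{\that}{\hat{\theta}}
\newcommand{\given}{\,\vert\,}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{Optimal borrowing from a selectively reported original study}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Power priors let the analysis of a replication study borrow from the original study, but the original may have been distorted by publication bias and $p$-hacking in unknown ways. We determine exactly how much can be borrowed in this situation. In the normal model, and among all estimators, we find the smallest error probability attainable with an undistorted original, subject to any given bound on the worst-case error probability with a distorted one. The solution is a power prior estimate with an explicit data-dependent power parameter, and the same estimate is optimal at every error tolerance. If the original may be distorted arbitrarily, every gain has a cost. If selection is only known to favor larger estimates, exactly half of the gain from complete pooling comes at no cost in accuracy relative to the replication alone. The same constant holds for confidence intervals: among valid intervals that are never longer than the replication interval, the smallest expected length without selection is the average of the replication and pooled lengths. In contrast, a normalized power prior is less accurate than the replication alone at some effect size, whatever prior is placed on the power parameter. All results are finite-sample, and the lower bounds come from explicit least favorable selection functions.

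\medskip\noindent
\emph{Keywords}: dynamic borrowing, least favorable distribution, limited translation, power prior, publication bias, replication studies
\end{abstract}

\section{Introduction}

A power prior includes earlier data in a new analysis by raising their likelihood to a power $\alpha\in[0,1]$ \citep{Ibrahim2015}. The power can be fixed, estimated \citep{Gravestock2017}, or given a prior of its own \citep{Duan2006}. In the last two cases the amount of borrowing responds to conflict between the data sets. The hope is to gain precision when the earlier data are sound and to lose little when they are not.

\citet{Pawel2024} brought this idea to replication studies, where the earlier data come from the original study. They closed by asking how well adaptive discounting copes with an original that has been inflated by publication bias and questionable research practices. The question is central, since selective reporting is a main reason for replicating, and combining selectively published studies can reduce accuracy \citep{Nuijten2015}. Corrections exist when the selection rule is known \citep{Cohen1989,vanAert2018,Fithian2014} or can be estimated from many studies \citep{Rufibach2011,Andrews2019}. For a single pair of studies neither is usually the case, and the cautious analyst discards the original.

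The trade-off between precision and protection goes back to \citet{Hodges1952} and \citet{Bickel1983,Bickel1984}. It has mostly been studied for squared error and an unknown shift in the mean of the doubtful estimate. There the optimal rules are computed numerically, and the limited translation rule of \citet{Efron1971} serves as a good approximation \citep{Armstrong2025,Koenker2026}. If the sign of the shift is known, an order-restricted estimator improves on the unbiased one \citep{Lee1981,Kelly1989,Hwang1994}, and \citet{Cox2024} gave a valid confidence interval that is never longer than the usual one. These results do not cover selection, which changes the shape of the sampling distribution, and they do not say that the order-restricted procedures are the best possible.

Below we treat the selection function as an unknown nuisance parameter (Section~\ref{sec:model}) and measure accuracy by the probability of missing the effect size by more than a given tolerance. The trade-off can then be solved exactly. Limited translation rules, two-sided for arbitrary selection and one-sided for monotone selection, are optimal among all estimators and at all tolerances simultaneously (Section~\ref{sec:est}). Cox's interval is valid under every monotone selection function and is exactly optimal (Section~\ref{sec:int}). Significance tests, on the other hand, can gain nothing (Section~\ref{sec:test}). Section~\ref{sec:connection} translates the solution into a power parameter and shows that normalized power priors and hierarchical models fall short of it. The procedures themselves are thus known. To our knowledge, the matching lower bounds and the guarantees under unknown monotone selection are new. Our use of zero-one loss and clipped likelihood ratios follows \citet{Huber1968}, and least favorable distributions built from shifted pieces appear in work on fixed-width intervals \citep{Zeytinoglu1984}. The methods are illustrated on the ``Labels'' example of \citet{Pawel2024}, and longer proofs are in the appendices.

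\section{Modeling selective reporting in replication studies}
\label{sec:model}

Let $\that_o$ and $\that_r$ be independent estimates of an effect size $\theta$ from the original and the replication study, with known standard errors $\sigma_o$ and $\sigma_r$. The replication is reported whatever its result, whereas the original has passed through an unknown \emph{selection function} $w\ge0$:
\begin{align}
  \that_r\sim\Nor(\theta,\sigma_r^2),\qquad
  f(\that_o\given\theta,w)\propto w(\that_o)\,\Nor(\that_o\given\theta,\sigma_o^2).
  \label{eq:model}
\end{align}
Here $\Nor(\cdot\given m,v)$ is the normal density. We require only that the normalizing constant be positive and finite. The case $w\equiv1$ is called \emph{no selection}, and $w(x)=\ind(x>c)$ is called a \emph{threshold filter}. We consider two classes:
\begin{align*}
  \W_1=\{w: w\text{ is nondecreasing}\},\qquad \W_2=\{\text{all }w\}.
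\end{align*}
Under $\W_2$ the original estimate can have any density. Under $\W_1$ we know only that larger estimates are favored. Selection in favor of large absolute values is treated in Section~\ref{sec:twosided}. The class $\W_1$ covers more than editorial decisions, as Appendix~\ref{app:mech} shows.

\begin{proposition}\label{prop:mech}
In each of the following cases $\that_o$ follows \eqref{eq:model} with some $w\in\W_1$, and it still does after any further nondecreasing selection.
\begin{enumerate}
\item[(a)] It is the largest of finitely many jointly normal estimates with variance $\sigma_o^2$, arbitrary correlations, and means at least $\theta$.
\item[(b)] It is the inverse-variance weighted average of independent normal estimates of $\theta$, whose joint density has been multiplied by a weight that is nondecreasing in each estimate. Here $\sigma_o$ is the usual standard error of the average.
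\end{enumerate}
\end{proposition}

Case (a) includes reporting the best of many analyses, as well as an upward bias of any size. Case (b) allows the ``original'' to be a whole selectively published literature.

Complete pooling ($\alpha=1$) gives the estimate and variance
\begin{align*}
  \that_p=\sigma_p^2\left(\frac{\that_o}{\sigma_o^2}+\frac{\that_r}{\sigma_r^2}\right),\qquad
  \sigma_p^2=\frac{1}{1/\sigma_o^2+1/\sigma_r^2}.
\end{align*}

\subsection{Parameter estimation}
\label{sec:est}

Fix a tolerance $t>0$. We judge an estimator $\delta$, which may be randomized, by its \emph{miss probability} without selection and in the worst case:
\begin{align*}
  A(\delta)=\limsup_{\theta\to\infty}\,\Pr(|\delta-\theta|>t\given\theta,w\equiv1),\qquad
  B_j(\delta)=\sup_{\theta\in\mathbb{R},\,w\in\W_j}\Pr(|\delta-\theta|>t\given\theta,w).
\end{align*}
Lower bounds on $A$ also bound the supremum over $\theta$. We call $\delta$ \emph{equivariant} if it is nonrandomized and adding a constant to both estimates adds that constant to $\delta$. The probability in $A$ is then the same for all $\theta$.

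For $\kappa\ge0$ define the equivariant estimators
\begin{align}
  \delta^{(1)}_\kappa=\min(\that_p,\ \that_r+\kappa),\qquad
  \delta^{(2)}_\kappa=\max\{\that_r-\kappa,\ \min(\that_p,\ \that_r+\kappa)\}.
  \label{eq:rules}
\end{align}
Both pool the studies but limit how far the original may move the replication estimate. The first limits only upward moves. To state their performance, let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put
\begin{align*}
  b(\kappa)&=\Phi\!\left(\frac{\kappa-t}{\sigma_r}\right)+\Phi\!\left(\frac{-\kappa-t}{\sigma_r}\right),&
  G(x)&=\Phi\!\left(\frac{x-t}{\sigma_p}\right)+\Phi\!\left(\frac{-x-t}{\sigma_p}\right),\\
  a_p&=G(0),&
  g(\kappa)&=\E G\{(D-\kappa)_+\}-a_p,
\end{align*}
where $D\sim\Nor(0,\sigma_r^2-\sigma_p^2)$ and $x_+=\max(x,0)$. Thus $b(\kappa)$ is the miss probability of $\that_r+\kappa$, and $a_p$ is that of $\that_p$ without selection. The following is our main result. It is proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

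\begin{theorem}\label{thm:est}
Let $t>0$, $\kappa\ge0$ and $j\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $B_j(\delta^{(j)}_\kappa)=b(\kappa)$ and $A(\delta^{(j)}_\kappa)=a_p+j\,g(\kappa)$.
\item[(b)] Every estimator $\delta$ has $B_j(\delta)\ge b(0)$, and
\begin{align}
  B_j(\delta)\le b(\kappa)\quad\Longrightarrow\quad A(\delta)\ge a_p+j\,g(\kappa).
  \label{eq:frontier}
\end{align}
\item[(c)] For equivariant $\delta$, the last inequality is strict unless $\delta=\delta^{(j)}_\kappa$ almost everywhere.
\end{enumerate}
\end{theorem}

Since $b(\kappa)$ increases from $b(0)$ to one, the theorem describes the entire trade-off. The estimators do not involve $t$, so a single choice of $\kappa$ is optimal at all tolerances. The constant $\kappa$ is also easy to interpret: the absolute error is never stochastically larger than that of a replication with bias $\kappa$. Finally, at every level of protection, knowing the direction of selection exactly halves the excess miss probability over pooling.

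\subsubsection{Borrowing at no cost}

Call an estimator \emph{safe} at tolerance $t$ if its worst-case miss probability does not exceed $b(0)$, that of the replication alone. As $\delta^{(2)}_0=\that_r$, we have $2g(0)=b(0)-a_p$. So under arbitrary selection no safe estimator gains anything. Under monotone selection the answer is different.

\begin{corollary}\label{cor:half}
The estimator $\delta^{(1)}_0=\min(\that_r,\that_p)$ is safe over $\W_1$ at every tolerance. For every $\theta$ and $w\in\W_1$ it has strictly smaller mean squared error than $\that_r$. Without selection its miss probability is $\{b(0)+a_p\}/2$, and no estimator that is safe over $\W_1$ at tolerance $t$ has a smaller value of $A$ at that tolerance.
\end{corollary}

Exactly half of the benefit of pooling is therefore available at no cost. The rule is to pool when the replication estimate exceeds the original one, and to ignore the original otherwise. The reason is that selection can make an original too large but cannot make it too small.

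Much of the gain persists under actual selection. Suppose that $\sigma_o=\sigma_r$ and that the original had to exceed a significance threshold $\theta+c\sigma_o$, so that its power was $p=1-\Phi(c)$. The relative reduction in mean squared error is then
\begin{align}
  \frac{p^2+\phi(c)^2-c\,p\,\phi(c)}{4p}.
  \label{eq:gain}
\end{align}
This is $25\%$ without selection, and $28\%$, $20\%$, $9\%$ and $1\%$ for a power of $80\%$, $50\%$, $20\%$ and $2.5\%$.

\subsubsection{Squared error}

Requiring safety only in mean squared error is a different constraint, for which we do not have the exact optimum. Appendix~\ref{app:lower} gives the following bound.

\begin{proposition}\label{prop:mse}
If an estimator has mean squared error at most $\sigma_r^2$ for all $\theta$ and $w\in\W_1$, then the limit superior, as $\theta\to\infty$, of its mean squared error without selection is at least $\sigma_r^2-\sigma_r^4/(2\sigma_o^2)$.
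\end{proposition}

Without selection, $\delta^{(1)}_0$ has mean squared error $(\sigma_r^2+\sigma_p^2)/2=\sigma_r^2-\sigma_r^4/\{2(\sigma_o^2+\sigma_r^2)\}$. It thus achieves at least the fraction $\sigma_o^2/(\sigma_o^2+\sigma_r^2)$ of the best possible reduction, which is nearly all of it when the replication is much larger than the original.

\subsection{Interval estimation}
\label{sec:int}

Let $0<\gamma<1$ and $z=\Phi^{-1}(1-\gamma/2)$. Taking the smaller of the replication and pooled limits at each end gives
\begin{align}
  I^*=\big[\min(\that_r-z\sigma_r,\ \that_p-z\sigma_p),\ \ \min(\that_r+z\sigma_r,\ \that_p+z\sigma_p)\big].
  \label{eq:interval}
\end{align}
This is the inequality-imposed interval of \citet{Cox2024}. He proved that it is valid when $\that_o$ is normal with nonnegative bias, and noted that at zero bias its average length lies halfway between the two usual lengths. Appendix~\ref{app:interval} shows that it withstands all monotone selection and that halfway is the limit.

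\begin{theorem}\label{thm:int}
\leavevmode
\begin{enumerate}
\item[(a)] The interval $I^*$ has coverage at least $1-\gamma$ for every $\theta$ and $w\in\W_1$, and its length never exceeds $2z\sigma_r$. Without selection its coverage is $1-\gamma$ and its expected length is $z(\sigma_r+\sigma_p)$.
\item[(b)] Let $I$ be any interval, possibly randomized, with coverage at least $1-\gamma$ for every $\theta$ and $w\in\W_1$ and with length never exceeding $2z\sigma_r$. Then
\[
  \limsup_{\theta\to\infty}\,\E(|I|\given\theta,w\equiv1)\ge z(\sigma_r+\sigma_p).
\]
\end{enumerate}
\end{theorem}

For equal standard errors and no selection, $I^*$ is on average about $15\%$ shorter than the replication interval. Achieving this by recruitment would take $37\%$ more participants.

The coverage statement does not need normal likelihoods. Suppose the studies yield independent statistics $T_o$ and $T_r$ with continuous distribution functions $F_i(\cdot\given\theta)$ before selection, such as noncentral $t$ statistics, and that selection is nondecreasing in $T_o$. Put $Z_i(\theta)=\Phi^{-1}\{F_i(T_i\given\theta)\}$ and $Z_p=c_oZ_o+c_rZ_r$, with fixed $c_o,c_r>0$ and $c_o^2+c_r^2=1$. At the true $\theta$, the score $Z_r$ is standard normal and $Z_o$ has density proportional to $\phi$ times a nondecreasing function. Theorem~\ref{thm:int}(a), applied to the estimates $Z_o/c_o$ and $Z_r/c_r$ of zero, shows that the set
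\[
  \big\{\theta:\ |\min\{Z_r(\theta),Z_p(\theta)\}|\le z\big\}
\]
has coverage at least $1-\gamma$.

\subsubsection{Example ``Labels''}

Table~\ref{tab:labels} applies the procedures to the three replications analyzed by \citet{Pawel2024}. The first replication estimate is well below the original, so the original is ignored. The second agrees with the original, and the interval becomes $18\%$ shorter. The third is far above the original, and the rule pools completely. An excess of this size cannot be explained by upward selection, however, and we return to it below.

\begin{table}[htb]
\centering
\caption{Estimates and 95\% intervals for the ``Labels'' replications. The original study has $\that_o=0.21$ and $\sigma_o=0.05$.}
\label{tab:labels}
\begin{tabular}{ccccccc}
\toprule
 & $\that_r$ & $\sigma_r$ & $\that_p$ & $\delta^{(1)}_0$ & Replication interval & $I^*$\\
\midrule
1 & 0.09 & 0.05 & 0.15 & 0.09 & $[-0.008,\,0.188]$ & $[-0.008,\,0.188]$\\
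2 & 0.21 & 0.06 & 0.21 & 0.21 & $[0.092,\,0.328]$ & $[0.092,\,0.285]$\\
3 & 0.44 & 0.04 & 0.35 & 0.35 & $[0.362,\,0.518]$ & $[0.289,\,0.411]$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Hypothesis testing}
\label{sec:test}

Tests behave differently from estimates, because an upward shift is itself a monotone selection:
\begin{align}
  w(x)\Nor(x\given\theta+\eta,\sigma_o^2)\ \propto\ \{w(x)\exp(\eta x/\sigma_o^2)\}\Nor(x\given\theta,\sigma_o^2),\qquad\eta>0.
  \label{eq:tilt}
\end{align}
Consider first $\mathcal{H}_0\colon\theta\le0$ against $\mathcal{H}_1\colon\theta>0$. By \eqref{eq:tilt}, the distribution of $\that_o$ under any alternative with $w\in\W_1$ also arises under $\theta=0$ with another member of $\W_1$. Applying the Neyman--Pearson lemma to this pair shows that the one-sided test based on $\that_r$ alone is uniformly most powerful among tests that hold their level over $\W_1$. This parallels the finding of \citet{Kopp2020} for clinical trials.

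Consider next the hypothesis that both studies share one effect size. By \eqref{eq:tilt}, a test that holds its level over $\W_1$ has power at most its level when the original effect is the larger one. Only conflict in the other direction can be detected. Monotone selection makes $\that_o$ stochastically larger, so the one-sided normal test that rejects for large $(\that_r-\that_o)/(\sigma_o^2+\sigma_r^2)^{1/2}$ remains valid and can serve as a model check.

\subsection{Two-sided selection}
\label{sec:twosided}

Often results are favored for being far from zero in either direction. Let $\W_\pm$ be the class of selection functions that are nonincreasing on $(-\infty,0)$ and nondecreasing on $(0,\infty)$, not necessarily symmetric. It includes two-sided significance filters, and also reporting the most significant of many analyses (Appendix~\ref{app:mech}).

For this class, use $\delta^{(1)}_\kappa$ and $I^*$ when $\that_o>0$, and their mirror images when $\that_o<0$. Given $\that_o>0$, the selection function is $w(x)\ind(x>0)$, which belongs to $\W_1$. The other sign is symmetric. Hence the bound $b(\kappa)$, the strict gain in mean squared error for $\kappa=0$, and the coverage and length guarantees all hold for every $\theta$ and $w\in\W_\pm$. Without selection, $\Pr(\that_o<0)\to0$ as $\theta\to\infty$, so the miss probability and expected length tend to the values found above.

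Conversely, our lower bounds for $\W_1$ use only $\theta>0$, the case of no selection, and nondecreasing selection functions that vanish below $\theta$. All of these belong to $\W_\pm$. The bounds in Theorem~\ref{thm:est}(b), Proposition~\ref{prop:mse} and Theorem~\ref{thm:int}(b) therefore hold with $\W_\pm$ in place of $\W_1$, and those of the two theorems are again attained.

\section{Connection to power prior and hierarchical modeling}
\label{sec:connection}

\subsection{Connection to power priors}

Write $\Delta=\that_o-\that_r$. With a flat initial prior and a fixed power $\alpha$, the posterior mean of $\theta$ is $\that_r+\alpha\sigma_r^2\Delta/(\sigma_o^2+\alpha\sigma_r^2)$. Equating this with \eqref{eq:rules} shows that $\delta^{(1)}_\kappa$ is the power prior estimate with
\begin{align}
  \hat\alpha=
  \begin{cases}
    1, & \Delta\le\kappa\,(1+\sigma_o^2/\sigma_r^2),\\[2pt]
    \dfrac{\kappa\,\sigma_o^2}{\sigma_r^2\,(\Delta-\kappa)}, & \text{otherwise}.
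  \end{cases}
  \label{eq:alpha}
\end{align}
For $\delta^{(2)}_\kappa$, replace $\Delta$ by $|\Delta|$. Theorem~\ref{thm:est} thus identifies an optimal power parameter, and shows that no procedure outside the power prior framework can do better. For $\kappa>0$ the optimal power decays like $1/\Delta$, whereas the empirical Bayes power of \citet{Gravestock2017} decays like $1/\Delta^2$.

The usual methods treat both directions of conflict alike. Call an estimator \emph{symmetric} if it is equivariant and changes sign when both estimates do. Examples are the posterior mean and median under a normalized power prior with a flat initial prior and any prior on $\alpha\in(0,1]$. The same holds for empirical Bayes power priors, for normal hierarchical models with a flat prior on the overall mean, and for robust mixture priors \citep{Schmidli2014} whose components are centered at $\that_o$.

\begin{corollary}\label{cor:sym}
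Let $\delta$ be symmetric and $t>0$.
\begin{enumerate}
\item[(a)] If $B_1(\delta)\le b(\kappa)$, then $A(\delta)-a_p\ge2\{A(\delta^{(1)}_\kappa)-a_p\}$.
\item[(b)] Unless $\delta=\that_r$ almost everywhere, for every threshold filter there is an effect size at which $\delta$ has a strictly larger miss probability than $\that_r$.
\end{enumerate}
\end{corollary}

This answers the question of \citet{Pawel2024}. No prior on $\alpha$ makes the normalized power prior safe, even against a plain significance filter. At equal worst-case risk, its excess miss probability over pooling is at least twice that of \eqref{eq:alpha}.

\subsection{Connection to hierarchical models}

Suppose that the study-specific effects differ, with $\theta_o-\theta_r\sim\Nor(0,2\tau^2)$ as in the normal hierarchical model, that the target is $\theta=\theta_r$, and that selection acts on $\that_o$. Averaging over $\theta_o$ gives \eqref{eq:model} with $\sigma_o^2$ replaced by
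\[
  \sigma_o^2+2\tau^2=\sigma_o^2/\alpha_0,\qquad \alpha_0=\sigma_o^2/(\sigma_o^2+2\tau^2),
\]
which is the correspondence of \citet{Chen2006}. For known $\tau^2$, all our results hold after this substitution. Heterogeneity and selection therefore call for separate adjustments: a fixed power $\alpha_0$ for the first, and a limit on translation for the second. For the coverage of $I^*$, an upper bound on $\tau^2$ is enough (Appendix~\ref{app:interval}).

\subsubsection{Example ``Labels'' (continued)}

The third replication exceeds the original by $3.6$ standard errors of the difference, so the model check of Section~\ref{sec:test} rejects a common effect with upward selection. An analyst who wants protection against such departures should choose $\W_2$ in advance. With $\kappa=0.02$, the estimator $\delta^{(2)}_\kappa$ gives $0.11$, $0.21$ and $0.42$ for the three replications, corresponding to $\hat\alpha=0.20$, $1$ and $0.15$. However the original estimate arose, the mean squared error is at most $\sigma_r^2+0.02^2$.

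\section{Discussion}

We found the exact limits of borrowing from an original study whose reporting process is unknown. If nothing is known about the process, the best compromise is to pool while staying within a fixed distance of the replication estimate. If the direction of selection is known, or agrees with the sign of the reported result, half of the benefit of pooling is free for both estimates and intervals. For the purpose of estimation, discarding the original is then unnecessarily cautious. For establishing an effect in the favored direction, the replication has to stand alone.

Exact optimality refers to miss probabilities and interval length, with the absence of selection as the benchmark. For squared error we have only Proposition~\ref{prop:mse}, and we have not determined the best interval when it may sometimes be longer than the replication interval. The lower bounds also use the full range of selection functions. If the original is known to be exactly normal with a shifted mean, somewhat more may be achievable.

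The guarantees under monotone selection assume that the standard errors are fixed. They do not cover optional stopping in the original study, or a replication sample size calculated from the original estimate. The bound $b(\kappa)$ for $\delta^{(2)}_\kappa$ holds conditionally on the original data and is unaffected by either. Extending the one-sided results to such designs would be a useful next step.

\begin{appendices}

\section{Selection mechanisms}
\label{app:mech}

\begin{proof}[Proof of Proposition~\ref{prop:mech}]
(a) Let $X_i$ have mean $\theta_i\ge\theta$, and let $c_{in}$ be the correlation of $X_i$ and $X_n$. If two estimates have correlation one, drop one whose mean is not larger. Ties then have probability zero. Write $X_n=c_{in}X_i+R_{in}$, where $(R_{in})_n$ is independent of $X_i$. The maximum has density
\[
  \sum_i\Nor(x\given\theta_i,\sigma_o^2)\,\Pr\{R_{in}<(1-c_{in})x\text{ for all }n\ne i\},
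\]
a representation used by \citet{Chernozhukov2015}. Each probability is nondecreasing in $x$, and so is each ratio $\Nor(x\given\theta_i,\sigma_o^2)/\Nor(x\given\theta,\sigma_o^2)$.

(b) Before selection, the residuals $R_i=X_i-\that_o$ are independent of $\that_o$. If $\tilde w$ is the joint weight, then $w(x)=\E\tilde w(x+R_1,x+R_2,\dots)$, which is nondecreasing.

Further selection multiplies $w$ by a nonnegative nondecreasing function.
\end{proof}

Suppose instead that all means in (a) equal $\theta$, that $|c_{in}|<1$ for $n\neq i$, and that the estimate of largest absolute value is reported. The events in the density become $\{|c_{in}x+R_{in}|<|x|\text{ for all }n\ne i\}$. They grow with $|x|$ on each half-line, so $w\in\W_\pm$.

\section{Error probabilities of the estimators}
\label{app:upper}

From now on we rescale so that $\sigma_o=1$, and write
\[
  \sigma=\sigma_r,\qquad \rho^2=1+\sigma^2,\qquad s=\sigma_p,\qquad \lambda=s^2=\sigma^2/\rho^2,\qquad k=\kappa/\sigma^2 .
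\]
Let $\phi_x$ be the centered normal density with standard deviation $x$. Define
\[
  e=\that_o-\theta,\qquad v=\that_r-\theta,\qquad u=v-e,\qquad
  \zeta=\that_p-\theta=v-\lambda u=\frac{v+\sigma^2e}{\rho^2}.
\]
Note that $u$ is observed, and that
\begin{align}
  \phi_\sigma(v)\,\phi(e)=\phi_\rho(u)\,\phi_s(\zeta).
  \label{eq:factor}
\end{align}
For fixed $\theta$ we regard $w$ as a function of $e$. An interval $I$ covers $\theta$ exactly when $v$ lies in $J=\that_r-I$. We identify an estimator $\delta$ with $I=[\delta-t,\delta+t]$, so that $J=[m-t,m+t]$ with $m=\that_r-\delta$. For $\delta^{(1)}_\kappa$ and $\delta^{(2)}_\kappa$, respectively,
\begin{align}
  m^*(u)=\max(\lambda u,-\kappa),\qquad m^*(u)=\min\{\kappa,\max(\lambda u,-\kappa)\}.
  \label{eq:mstar}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:est}(a)]
\emph{Upper bound for $j=1$.} By \eqref{eq:factor}, the density of $v$ given $u$ is proportional to $\phi_s(v-\lambda u)w(v-u)$. Its integral over $[m-t,m+t]$ is absolutely continuous in $m$, with derivative
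\begin{align}
  \phi_s(m+t-\lambda u)\,w(m+t-u)-\phi_s(m-t-\lambda u)\,w(m-t-u).
  \label{eq:deriv}
\end{align}
For $m\le\lambda u$, both factors in the first term are at least as large as those in the second. So $m=\max(\lambda u,-\kappa)$ covers with at least the probability of $m=-\kappa$. The latter corresponds to the estimator $\that_r+\kappa$, whose miss probability is $b(\kappa)$.

\emph{Upper bound for $j=2$.} For fixed $e$, the error $\delta^{(2)}_\kappa-\theta$ is a continuous function of $v$ with slopes $1$ and $1-\lambda$, and it differs from $v$ by at most $\kappa$. Its zero $v_0$ thus satisfies $|v_0|\le\kappa$, and $|\delta^{(2)}_\kappa-\theta|\le|v-v_0|$. The miss probability given $e$ is at most $b(|v_0|)\le b(\kappa)$.

\emph{Attainment.} If $e\ge k+t$ and $v\le t-\kappa$, then
\[
  \zeta-(v+\kappa)=\lambda(e-v)-\kappa\ge\lambda(k+\kappa)-\kappa=0,
\]
so both estimators equal $\that_r+\kappa$. As both are strictly increasing in $v$, for such $e$ they miss exactly when $|v+\kappa|>t$. Using symmetry for $j=2$, we obtain
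\begin{align}
  \Pr(|\delta^{(j)}_\kappa-\theta|>t\given e)=b(\kappa)\quad
  \text{if } e\ge k+t\ \ (j=1),\ \text{ or } |e|\ge k+t\ \ (j=2).
  \label{eq:slack}
\end{align}
A threshold filter at $e=k+t$ therefore attains $b(\kappa)$.

\emph{No selection.} Now $\zeta\sim\Nor(0,s^2)$ and $D=\lambda u\sim\Nor(0,\sigma^2-s^2)$ are independent. The two errors are $\zeta-(-D-\kappa)_+$ and $\zeta+\operatorname{sign}(D)(|D|-\kappa)_+$. Since $G$ is even and $D$ is symmetric, the miss probabilities are $a_p+g(\kappa)$ and $a_p+2g(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half} and of \eqref{eq:gain}]
Given Theorem~\ref{thm:est}, only the strict gain in mean squared error remains. Let $w(e_1)>0$ and $t>\max(e_1,0)$. Then \eqref{eq:deriv} is positive for $0<u<t-e_1$ and $0<m<\lambda u$, so the miss probability is strictly below $b(0)$. Multiplying by $2t$ and integrating over $t$ gives the claim.

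For \eqref{eq:gain} take $\sigma=1$. Given $e$, the reduction in mean squared error is
\[
  \int_e^\infty\{v^2-(v+e)^2/4\}\phi(v)\dd v=\tfrac14\big[e\phi(e)+(3-e^2)\{1-\Phi(e)\}\big].
\]
Integrate against $\phi(e)/p$ over $e>c$.
\end{proof}

\section{Lower bounds for estimators}
\label{app:lower}

The following lemma combines a Lagrange multiplier argument with Hunt--Stein averaging. It is used for both estimators and intervals.

\begin{lemma}\label{lem:avg}
Let $W\ge1$ and $q=W\phi$, with $\int q=1+\mu$ and $0<\mu<\infty$. Let $\Lambda\ge0$, let $\mathcal{J}$ be a family of intervals of length at most $2\ell$, and put
\[
  H_u(J)=\int_J\{\phi_\sigma(v)\,q(v-u)-\Lambda\phi_\rho(u)\}\dd v .
\]
Suppose that $J^*(u)$ maximizes $H_u$ over $\mathcal{J}$ for every $u$. Suppose that the procedure $J^*$ has miss probability $a^*$ and expected length $L^*$ without selection, and conditional miss probability $b^*$ at every $e$ with $W(e)>1$.

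Consider any procedure with $J\in\mathcal{J}$ whose miss probability under the selection function $W(e)-1$ is at most $\beta$ for all $\theta>0$. Let $a(\theta)$ and $L(\theta)$ be its miss probability and expected length without selection. Then
\begin{align}
  \limsup_{\theta\to\infty}\{a(\theta)+\Lambda L(\theta)\}\ \ge\ a^*+\Lambda L^*+\mu(b^*-\beta).
  \label{eq:lagr}
\end{align}
If $J$ is a function of $u$ alone, then $\Gamma=\int\{H_u(J^*(u))-H_u(J(u))\}\dd u$ can be added to the right side.
\end{lemma}

\begin{proof}
Write $J(y,u)$ for the interval at $\that_r=y$, and set
\[
  Q(y,u,v)=\Pr\{v\in J(y,u)\}\,\phi_\sigma(v)q(v-u)-\Lambda\,\E|J(y,u)|\,\phi_\sigma(v)\phi(v-u),
\]
where probability and expectation refer only to randomization. Splitting $q=\phi+(W-1)\phi$ gives, for $\theta>0$,
\begin{align}
  C(\theta):=\iint Q(\theta+v,u,v)\dd u\dd v\ \ge\ 1-a(\theta)+\mu(1-\beta)-\Lambda L(\theta).
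  \label{eq:C}
\end{align}
In the same way, $H^*:=\int H_u(J^*(u))\dd u=1-a^*+\mu(1-b^*)-\Lambda L^*$. By \eqref{eq:factor},
\[
  \int Q(y,u,v)\dd v=\E H_u(J(y,u))\le H_u(J^*(u)).
\]
Substituting $y=\theta+v$ gives
\[
  \int_T^{2T}C(\theta)\dd\theta=\iiint\ind(T\le y-v\le2T)\,Q(y,u,v)\dd y\dd u\dd v .
\]
For fixed $v$, this indicator differs from $\ind(T\le y\le2T)$ on a set of $y$ of measure at most $2|v|$. Also $|Q|\le(1+2\ell\Lambda)\phi_\sigma(v)q(v-u)$. Hence
\[
  \int_T^{2T}C(\theta)\dd\theta\le TH^*+2(1+2\ell\Lambda)(1+\mu)\,\sigma .
\]
Divide by $T$, let $T\to\infty$, and use \eqref{eq:C} to get \eqref{eq:lagr}. If $J$ depends on $u$ alone, then $C(\theta)=H^*-\Gamma$ for every $\theta$, and \eqref{eq:C} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}(b) and (c)]
For $k\ge0$ define
\begin{align}
  W_1(e)=\exp\Big[2t\sum_{n\ge1}\{e-k-(2n-1)t\}_+\Big],\qquad W_2(e)=W_1(e)\,W_1(-e),
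  \label{eq:lf}
\end{align}
and $q=W_j\phi$. The function $W_1-1$ is nondecreasing and vanishes for $e\le k+t$. Moreover,
\begin{align}
  W_2(e)-1=\{W_1(e)-1\}+\{W_1(-e)-1\}.
  \label{eq:split}
\end{align}
The sum in \eqref{eq:lf} telescopes under a shift by $2t$, giving $W_1(x+t)/W_1(x-t)=\exp\{2t(x-k)_+\}$. Therefore
\begin{align}
  \frac{q(x+t)}{q(x-t)}=\exp\{-2t\psi(x)\},\qquad
  \psi(x)=\begin{cases}\min(x,k),&j=1,\\ \max\{-k,\min(x,k)\},&j=2.\end{cases}
  \label{eq:ratio}
\end{align}
For $k>0$ this shows that $q$ is integrable. For $k=0$ it is positive and periodic on $[-t,\infty)$. So $\mu=\int q-1\to\infty$ as $k\downarrow0$, by monotone convergence.

Take $\Lambda=0$, and let $\mathcal{J}$ be the closed intervals of length $2t$. The derivative of $H_u([m-t,m+t])$ in $m$ is
\[
  \phi_\sigma(m+t)\,q(m+t-u)-\phi_\sigma(m-t)\,q(m-t-u).
\]
By \eqref{eq:ratio}, its sign is opposite to that of $m/\sigma^2+\psi(m-u)$. This expression is strictly increasing in $m$. It vanishes at the value $m^*(u)$ in \eqref{eq:mstar}, as one checks using $\lambda/\sigma^2=1-\lambda$. So $m^*(u)$ is the unique maximizer for every $k\ge0$.

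By \eqref{eq:slack}, Lemma~\ref{lem:avg} applies with $b^*=b(\kappa)$. For every $\kappa>0$ and every estimator it gives
\begin{align}
  A(\delta)\ge a_p+j\,g(\kappa)+\mu\{b(\kappa)-B_j(\delta)\}.
  \label{eq:key}
\end{align}
This proves \eqref{eq:frontier} for $\kappa>0$. If $B_j(\delta)\le b(0)$, then $B_j(\delta)\le b(\kappa)$ for all $\kappa>0$, and letting $\kappa\downarrow0$ proves \eqref{eq:frontier} for $\kappa=0$. If $B_j(\delta)<b(0)$, the right side of \eqref{eq:key} would tend to infinity, which is impossible.

For equivariant $\delta$, the center $m$ is a function of $u$, and $\Gamma=\Gamma_k$ can be added in \eqref{eq:key}. By uniqueness of the maximizer, $\Gamma_k>0$ unless $m=m^*$ almost everywhere. This proves (c) for $\kappa>0$. As $k\downarrow0$, the nonnegative integrand of $\Gamma_k$ converges pointwise to that of $\Gamma_0$. If $B_j(\delta)\le b(0)$, Fatou's lemma gives $A(\delta)\ge a_p+j\,g(0)+\Gamma_0$, which proves (c) for $\kappa=0$.
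\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
A symmetric estimator has the same worst case $B_1(\delta)$ over nonincreasing as over nondecreasing selection functions. By \eqref{eq:split}, its miss probability under $W_2-1$ is at most $B_1(\delta)$. The preceding proof for $j=2$ uses $B_2(\delta)$ only as a bound on this probability, so it holds with $B_1(\delta)$ in its place. This gives (a).

If $B_1(\delta)\le b(0)$ and $\delta$ is not almost everywhere $\that_r$, the strict version gives $A(\delta)>b(0)$. This contradicts $A(\delta)\le B_1(\delta)$, so $B_1(\delta)>b(0)$. Every $w\in\W_1$ can be written as $\int_0^\infty\ind\{w(\cdot)>y\}\dd y$, a mixture of threshold filters and of no selection, and no selection is a limit of threshold filters. Hence the miss probability exceeds $b(0)$ for some $\theta$ and some finite threshold $c$. By equivariance it depends only on $c-\theta$, which gives (b).
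\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mse}]
For $k>0$ take $W(e)=\exp\{(e-k)_+^2/2\}$, $q=W\phi$ and $N=\int q$. The density $q/N$ has Fisher information for location
\[
  \frac1N\left\{\int_{-\infty}^ke^2\phi(e)\dd e+k\phi(k)\right\}=\frac{\Phi(k)}{N}.
\]
Let $S_q(\theta)$ be the mean squared error when $e$ has density $q/N$, and $S_0(\theta)$ that without selection. The van Trees inequality \citep{Gill1995} bounds the Bayes risk below by the reciprocal of the sum of the Fisher informations of the data and the prior. Apply it to a fixed smooth prior on $[1,2]$ rescaled to $[T,2T]$, whose information tends to zero as $T\to\infty$. This gives
\[
  \limsup_{\theta\to\infty}S_q(\theta)\ge\frac{1}{1/\sigma^2+\Phi(k)/N}\ge\sigma^2-\frac{\sigma^4\Phi(k)}{N}.
\]
Since $W-1$ is nondecreasing, $NS_q\le S_0+(N-1)\sigma^2$. Hence $\limsup S_0\ge\sigma^2-\sigma^4\Phi(k)$. Now let $k\downarrow0$.
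\end{proof}

\section{Validity and optimality of the interval}
\label{app:interval}

Put $\ell=z\sigma$, $h=zs$ and $d=(\rho^2h-\ell)/\sigma^2$. Since $h<\ell$ and $\rho^2h=\rho\ell$, we have $0<d<\ell$. For $\kappa=\sigma^2k\ge0$ consider the procedure
\[
  J^*_\kappa(u)=\big[\max(-\ell-\kappa,\ \lambda u-h),\ \max(\ell-\kappa,\ \lambda u+h)\big].
\]
Its length is at most $2\ell$, and $J^*_0$ corresponds to $I^*$. For fixed $e$, it covers exactly when
\begin{align}
  \max(-\ell-\kappa,\ -\rho^2h-\sigma^2e)\ \le\ v\ \le\ \max(\ell-\kappa,\ \rho^2h-\sigma^2e).
  \label{eq:accept}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:int}(a)]
Without selection, $(v,\zeta)$ and $(-v,-\zeta)$ have the same distribution. So the miss probability is
\begin{align}
  \Pr(v>\ell\text{ and }\zeta>h)+\Pr(v>\ell\text{ or }\zeta>h)=\Pr(v>\ell)+\Pr(\zeta>h)=\gamma .
  \label{eq:reflect}
\end{align}
By the same symmetry, the expected length is $\E\min(v+\ell,\zeta+h)+\E\max(v+\ell,\zeta+h)=\ell+h$.

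Let $n(e)$ be the miss probability given $e$. For $e\ge-d$ the range \eqref{eq:accept} contains $[-\ell,\ell]$, so $n(e)\le\gamma$. For $e\le-d$ it has center $-\sigma^2e>0$ and fixed half-width $\rho^2h$. There $n$ is decreasing in $e$, and it tends to one as $e\to-\infty$. Hence there is a point $e_0$ with $n\ge\gamma$ to its left and $n\le\gamma$ to its right. For nondecreasing $w$,
\[
  \int\{n(e)-\gamma\}\,w(e)\phi(e)\dd e\ \le\ w(e_0)\int\{n(e)-\gamma\}\,\phi(e)\dd e=0. \qedhere
\]
\end{proof}

If the true variance of $e$ before selection is smaller than the one used in $I^*$, the function $n$ is unchanged and the last equality in \eqref{eq:reflect} becomes ``$\le$''. The same argument then gives coverage at least $1-\gamma$, as claimed in Section~\ref{sec:connection}.

\begin{proof}[Proof of Theorem~\ref{thm:int}(b)]
Fix $k>0$, and put $\Lambda=\phi_s(h)$ and $e_\pm=k\pm d$. Writing $\zeta(e,v)=(v+\sigma^2e)/\rho^2$, we have
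\[
  \zeta(e_+,\ell-\kappa)=h,\qquad \zeta(e_-,-\ell-\kappa)=-h,\qquad e_-<e_+<e_-+2\ell .
\]

\emph{Step 1: the selection function.} Define $W$ and $q=W\phi$ by
\begin{align}
  W(e)&=1 &&\text{for } e\le e_+,\nonumber\\
  W(e)&=\Lambda/\phi_s\{\zeta(e,\ell-\kappa)\} &&\text{for } e_+\le e\le e_-+2\ell,\label{eq:W2}\\
  q(e+2\ell)&=\exp(-2k\ell)\,q(e) &&\text{for } e\ge e_-.\label{eq:W3}
\end{align}
By \eqref{eq:factor},
\[
  R(e,v):=W(e)\,\phi_s\{\zeta(e,v)\}=\phi_\sigma(v)\,q(e)/\phi_\rho(v-e).
\]
Since $\phi_\sigma(\ell+\kappa)=\exp(-2k\ell)\phi_\sigma(\ell-\kappa)$, the recursion \eqref{eq:W3} is equivalent to
\begin{align}
  R(e+2\ell,\ell-\kappa)=R(e,-\ell-\kappa)\qquad\text{for } e\ge e_-.
  \label{eq:period}
\end{align}
At $e=e_-$, the first two lines of the definition give the value $\Lambda$ on both sides. So $W$ is well defined and continuous. It increases on the range of \eqref{eq:W2}, and \eqref{eq:W3} can be written as
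\begin{align}
  W(e+2\ell)=W(e)\exp\{2\ell(e+\ell-k)\}\qquad\text{for } e\ge e_-.
  \label{eq:Wrec}
\end{align}
By induction over periods, $W$ is nondecreasing. By \eqref{eq:W3}, $q$ is integrable.

Now fix $u$ and put $F(v)=R(v-u,v)$, so that $H_u(J)=\phi_\rho(u)\int_J(F-\Lambda)$. Steps 2 to 5 show that $J^*_\kappa(u)$ maximizes $H_u$ among intervals of length at most $2\ell$.

\emph{Step 2: the best window.} Consider $\log W(e+2\ell)-\log W(e)$. Its slope is zero for $e<e_+-2\ell$. For $e_+-2\ell<e<e_-$, the slope is
\[
  \zeta(e+2\ell,\ell-\kappa)\le\zeta(e_-+2\ell,\ell-\kappa)=2\ell-h .
\]
For $e>e_-$ it is $2\ell$, by \eqref{eq:Wrec}. The function $\log\phi_s(\zeta+2\ell)-\log\phi_s(\zeta)$ has slope $-2\ell/s^2=-2\ell-2\ell/\sigma^2$. Hence $\log\{F(v+2\ell)/F(v)\}$ is continuous with slope at most $-2\ell/\sigma^2$, and it has a unique zero $v^\circ$. It follows that translating any $v$ by a multiple of $2\ell$ into the window $P=[v^\circ,v^\circ+2\ell]$ does not decrease $F$.

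\emph{Step 3: $F\ge\Lambda$ on $J^*_\kappa(u)$.} Every point of $J^*_\kappa(u)$ has $\zeta\ge-h$, and has $\zeta\le h$ or $v\le\ell-\kappa$. If $|\zeta|\le h$, then $R\ge\Lambda$ because $W\ge1$. It remains to prove, for every $e$, that
\begin{align}
  R(e,v)\ge\Lambda\quad\text{whenever }\zeta(e,v)\ge-h\text{ and }v\le\ell-\kappa .
  \label{eq:claim}
\end{align}
For $e\le e_+$ these conditions imply $|\zeta|\le h$. For $e>e_+$, the function $R(e,\cdot)$ is unimodal and is at least $\Lambda$ where $\zeta=-h$. So it suffices to check $v=\ell-\kappa$. Up to $e=e_-+2\ell$ there is equality, by \eqref{eq:W2}. For $e\ge e_-$ we have $\zeta(e,-\ell-\kappa)\ge-h$, so by \eqref{eq:period} the claim at $e$ implies the claim at $e+2\ell$. Induction proves \eqref{eq:claim}.

\emph{Step 4: $J^*_\kappa(u)\subseteq P$, and $F<\Lambda$ on the rest of $P$.} Let $u_-=-\ell-\kappa-e_-$, so that $\lambda u_--h=-\ell-\kappa$. If $u\le u_-$, then $J^*_\kappa(u)=[-\ell-\kappa,\ell-\kappa]$. By \eqref{eq:period}, $F$ is equal at its two ends, so $J^*_\kappa(u)=P$.

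If $u>u_-$, then $J^*_\kappa(u)=[v_1,v_2]$ with $v_1=\lambda u-h$. Here $v_2-v_1<2\ell$ and $v_1-u<e_-$. For $v<v_1$ we have $W=1$ and $\zeta<-h$, so $F<\Lambda$. For $v_2<v\le v_1+2\ell$ we have $e<e_-+2\ell$, $\zeta>h$ and $v>\ell-\kappa$. Then $F<\Lambda$, either because $W=1$ or by \eqref{eq:W2}. Together with Step 3, this gives
\[
  F(v_1+2\ell)<F(v_1),\qquad F(v_2-2\ell)<F(v_2).
\]
By Step 2, $v_2-2\ell<v^\circ<v_1$. Thus $[v_1,v_2]\subseteq P\subseteq[v_2-2\ell,v_1+2\ell]$, and $F<\Lambda$ on $P\setminus[v_1,v_2]$.

\emph{Step 5: maximality.} Let $J$ be an interval of length at most $2\ell$. Translating its points into $P$ by multiples of $2\ell$ is one-to-one apart from an endpoint, preserves measure, and does not decrease $F$. Therefore
\[
  \int_J(F-\Lambda)\ \le\ \int_P(F-\Lambda)_+\ =\ \int_{J^*_\kappa(u)}(F-\Lambda).
\]

\emph{Step 6: conclusion.} If $W(e)>1$, then $e>e_+$ and \eqref{eq:accept} reduces to $|v+\kappa|\le\ell$. So $b^*=\Pr(|v+\kappa|>\ell)\ge\gamma$. Let $a^*_\kappa$ and $L^*_\kappa$ be the miss probability and expected length of $J^*_\kappa$ without selection. For an interval $I$ as in the theorem, Lemma~\ref{lem:avg} applies with $\beta=\gamma$, and $a(\theta)\le\gamma$. Hence
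\[
  \gamma+\Lambda\limsup_{\theta\to\infty}L(\theta)\ \ge\ a^*_\kappa+\Lambda L^*_\kappa .
\]
As $\kappa\downarrow0$, dominated convergence and part (a) give $a^*_\kappa\to\gamma$ and $L^*_\kappa\to\ell+h$. Since $\Lambda>0$ does not depend on $\kappa$, we conclude that $\limsup L(\theta)\ge\ell+h=z(\sigma_r+\sigma_p)$.
\end{proof}

\end{appendices}

\section*{Data}
The example uses the rounded estimates and standard errors in Table~1 of \citet{Pawel2024} and serves only as a numerical illustration. All reported numbers follow from the formulas above.

\end{document}
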